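\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\df}{def}
\newcommand{\eps}{\varepsilon}

\title{Exact Tur\'an numbers of almost all trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H{o}s-S\'os theorem determines the Tur\'an number of a $k$-vertex tree when $k-1$ divides the order of the host graph. For paths, the answer for every order is a classical theorem of Faudree and Schelp and of Kopylov. We prove that their formula holds, for every order, for all $k$-vertex trees of maximum degree at most $c\sqrt{k}$, and we find all extremal graphs. This covers almost all trees, and the degree bound is best possible up to the absolute constant $c$. For the same trees, we deduce the maximum number of cliques of each size when either the number of vertices or the number of edges is fixed.
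\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,H)$ is the largest number of edges in an $n$-vertex graph with no copy of $H$. For the $k$-vertex path, Erd\H{o}s and Gallai \cite{EG} proved that $\ex(n,P_k)\le \frac{k-2}{2}n$, and disjoint copies of $K_{k-1}$ attain this when $k-1$ divides $n$. The other values of $n$ were settled by Faudree and Schelp and by Kopylov.

\begin{theorem}[\cite{FS,Ko}] \label{FS}
Let $n=q(k-1)+r$ with $0\le r\le k-2$. Then $\ex(n,P_k)=q\binom{k-1}{2}+\binom r2$. The extremal graphs are $qK_{k-1}\cup K_r$ and, if $k$ is even and $r\in\{\frac k2-1,\frac k2\}$, the $n$-vertex graphs $jK_{k-1}\cup S$, where $0\le j<q$ and $S$ is the join of $K_{k/2-1}$ with an independent set.
\end{theorem}

Erd\H{o}s and S\'os conjectured that the Erd\H{o}s-Gallai bound holds for every tree. This was proved in 2026 by GPT-6 Astra; see the accounts by Wood \cite{W} and by Riordan and Scott \cite{RS}, who also determined the cases of equality.

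\begin{theorem}[see \cite{RS,W}] \label{ES}
Every $k$-vertex tree $T$ satisfies $\ex(n,T)\le\frac{k-2}{2}n$.
\end{theorem}

This leaves the analogue of Theorem~\ref{FS}. The bound in Theorem~\ref{ES} exceeds the size of $qK_{k-1}\cup K_r$ by $r(k-1-r)/2$, which can be a constant fraction of all edges. For example, when $n\approx\sqrt2k$, that graph has average degree only about $0.83k$. As far as we know, $\ex(n,T)$ has been determined for all $n$ only for special families, such as paths and trees close to stars or double stars (see, e.g., \cite{HL,SW}). The Erd\H{o}s-S\'os and stability theorems for bounded-degree trees in \cite{BPS,P1,P2} concern average degree close to $k$. Our main result is the following.

\begin{theorem} \label{main}
There is an absolute constant $c>0$ such that the following holds for every tree $T$ with $k\ge2$ vertices and maximum degree at most $c\sqrt k$. If $n=q(k-1)+r$ with $0\le r\le k-2$, then
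$$\ex(n,T)=q\binom{k-1}{2}+\binom r2.$$
If $T$ has no perfect matching, then $qK_{k-1}\cup K_r$ is the unique extremal graph. Otherwise, the extremal graphs are those of Theorem~\ref{FS}.
\end{theorem}

Almost all labelled $k$-vertex trees have maximum degree $O(\log k)$ \cite{M}, so Theorem~\ref{main} applies to almost all trees.

\begin{remark*}
The degree bound cannot be replaced by $\sqrt k+4$. For large $k$, let $a=\lfloor\sqrt k\rfloor-1$, and take a tree with colour classes of sizes $a$ and $k-a$ and maximum degree $\lceil (k-1)/a\rceil\le \sqrt k+4$. It is not contained in $K_{k-1-a,\,k-1-a}$, whose number of edges exceeds the formula by $k-1-a(a+1)>0$.
\end{remark*}

In the generalized version of the problem, one maximizes the number $k_t(G)$ of $t$-cliques in a $T$-free graph $G$. Alon and Shikhelman \cite{AS} proposed that $qK_{k-1}\cup K_r$ is extremal for every tree when $t\ge3$. This was proved for stars by Chase \cite{C} and for paths by Chakraborti and Chen \cite{CC}. Zhao and Peng \cite{ZP} proved it for large $k$ when $t$ is at least a large multiple of $\log k$, and for trees in which about $k/2$ leaves share a neighbour. For our trees, every $t$ follows quickly from Theorem~\ref{main}.

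\begin{corollary} \label{vertex}
Let $T$ and $n$ be as in Theorem~\ref{main}, and let $3\le t<k$. Every $T$-free graph $G$ with $n$ vertices satisfies $k_t(G)\le q\binom{k-1}{t}+\binom rt$.
\end{corollary}

Chakraborti and Chen solved the variant with a fixed number of edges for stars \cite{CC0} and for paths \cite{CC}, and in both papers they asked about other trees. We answer this for the same class of trees.

\begin{theorem} \label{edge}
Let $T$ be as in Theorem~\ref{main}, let $3\le t<k$, and let $m=q\binom{k-1}{2}+\binom r2+s$ with $0\le s<r\le k-2$. Every $T$-free graph $G$ with $m$ edges satisfies
$$k_t(G)\le q\binom{k-1}{t}+\binom rt+\binom{s}{t-1}.$$
\end{theorem}

Equality holds for $qK_{k-1}\cup K_r$ with one more vertex joined to $s$ vertices of the $K_r$.

In Section~\ref{sec:main}, we reduce Theorem~\ref{main} to three lemmas. The first finds an almost complete structure in a minimum counter-example and is proved in Section~\ref{sec:approx}. The other two analyse these structures exactly and are proved in Section~\ref{sec:exact}. Section~\ref{sec:cliques} treats cliques, and Section~\ref{sec:end} lists some open problems.

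\section{Proof of Theorem~\ref{main}} \label{sec:main}

Throughout, $T$ is a tree with $k$ vertices, $D=k-1$ edges and maximum degree $\Delta\le c\sqrt k$. In particular $k\ge c^{-2}$ is large. The smaller colour class of $T$ has $pk$ vertices. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$, and we omit floors where they do not matter. The number of ordered adjacent pairs in $X\times Y$ is $e(X,Y)$. The \emph{$d$-core} of a graph is what remains after repeatedly removing a vertex of degree less than $d$. We call the removed vertices \emph{peeled}.

We use the following standard way to split $T$. If $c\ll\alpha\ll1$, then $T$ is the union of two subtrees $T_1,T_2$ that share a single vertex $x$, where $e(T_2)\ge\alpha D$ and $|T_2|\le3\alpha D$. (Root $T$, take a deepest vertex with at least $\alpha D$ descendants, and collect its branches one at a time.) We call this an \emph{$\alpha$-split}, and we root both subtrees at $x$.

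The \emph{deficiency} of a graph $G$ is
$$\df(G)=(D-1)|G|-2e(G).$$
For a vertex set $X$, we write $\df(X)=\df(G[X])$. By Theorem~\ref{ES}, $T$-free graphs have non-negative deficiency. Let $\|n\|$ be the distance from $n$ to the nearest multiple of $D$, and put $\psi(n)=\|n\|(D-\|n\|)$. This is the deficiency of $qK_D\cup K_r$, so we must show that $\df(G)\ge\psi(n)$. A direct calculation with residues gives
\begin{equation} \label{subadd}
\psi(a)+\psi(b)-\psi(a+b)\ge 2\|a\|\,\|b\|.
\end{equation}

The next definition describes a minimum counter-example. Its second alternative is needed only for Theorem~\ref{edge}.

\begin{definition}
A connected $T$-free graph $G$ with $n>D$ vertices is \emph{critical} if every $T$-free graph $G'$ with fewer vertices satisfies $\df(G')\ge\psi(|G'|)$, and either
\begin{itemize}
\item $\df(G)\le\psi(n)$, or
\item $\delta(G)>D/2$ and $\df(G)\le\psi(n)+2D$.
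\end{itemize}
\end{definition}

\begin{definition}
A \emph{$\lambda$-block} is a pair $(X,Y)$ of equal or disjoint vertex sets with $|X|,|Y|\le(1+\lambda)D$ and $e(X,Y)\ge(1-\lambda)D^2$.

A \emph{$(\zeta,\xi)$-hub} is a pair $(A,B)$ of disjoint vertex sets such that $|A|\le(\frac12+\xi)D$, $|B|\ge(\frac12+\zeta)D$, and each vertex of $B$ has at least $(\frac12-\xi)D$ neighbours in $A$. As part of this definition, we also require that $pk\ge(\frac12-2\xi)D$.
\end{definition}

Thus a block resembles $K_D$ or $K_{D,D}$, and a hub resembles the graph $S$ in Theorem~\ref{FS}.

\begin{lemma} \label{approx}
Let $c\ll\gamma\ll\xi\ll\zeta\ll\lambda\ll1$. If $G$ is a $T$-free graph with $n\ge D$ vertices and $\df(G)\le\psi(n)+\gamma D^2$, then $G$ has a $\lambda$-block or a $(\zeta,\xi)$-hub.
\end{lemma}

\begin{lemma} \label{block}
Let $c\ll\lambda\ll1$. Let $G$ be critical, and let $G_0$ have least deficiency among the induced subgraphs of $G$ with at least $D/2$ vertices. Then $G_0$ has no $\lambda$-block.
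\end{lemma}

\begin{lemma} \label{hub}
Let $c\ll\xi\ll\zeta\ll1$. A critical graph with a $(\zeta,\xi)$-hub has a vertex cover of size $k/2-1$.
\end{lemma}

We first show how these lemmas imply the theorem.

\begin{corollary} \label{crit}
If $c\ll1$, then every critical graph $G$ has a vertex cover of size $k/2-1$.
\end{corollary}

\begin{proof}
Choose $c\ll\gamma'\ll\xi'\ll\zeta'\ll\lambda'\ll\gamma\ll\xi\ll\zeta\ll\lambda\ll1$. By Lemma~\ref{hub}, we may assume that $G$ has neither a $(\zeta,\xi)$-hub nor a $(\zeta',\xi')$-hub. By Lemma~\ref{approx}, it has a $\lambda'$-block. Hence the graph $G_0$ of Lemma~\ref{block} has deficiency at most $\gamma D^2$. If $|G_0|<D$, then $(V(G_0),V(G_0))$ is a $\lambda$-block. Otherwise, Lemma~\ref{approx} gives a $\lambda$-block in $G_0$. Both contradict Lemma~\ref{block}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show by induction on $n$ that every $n$-vertex $T$-free graph $G$ with $\df(G)\le\psi(n)$ is $P_k$-free. By Theorem~\ref{FS}, this also gives $\df(G)\ge\psi(n)$ for all $T$-free graphs of order $n$.

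The claim is trivial for $n\le D$. If $G$ is disconnected, then induction and \eqref{subadd} show that each component $K$ has deficiency exactly $\psi(|K|)$, and so is $P_k$-free. If $G$ is connected and $n>D$, then $G$ is critical, and the vertex cover from Corollary~\ref{crit} excludes $P_k$.

The extremal graphs are therefore the $T$-free graphs listed in Theorem~\ref{FS}. The graph $S$ there contains $T$ exactly when $T$ has a vertex cover of size $k/2-1$. By K\H{o}nig's theorem, this means that $T$ has no perfect matching.
\end{proof}

\section{Proof of Lemma~\ref{approx}} \label{sec:approx}

\subsection{Two embedding lemmas}

Let $F$ be a rooted tree and $v$ a vertex of an $n$-vertex graph $G$. Keep $v$, and keep each other vertex independently with probability $t$. Let $\varphi_F(v,t)$ be the probability that the kept vertices contain no copy of $F$ rooted at $v$, and put $\tau_F(v)=\int_0^1\varphi_F(v,t)\,dt$.

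The next lemma restates the counting argument of GPT-6 Astra behind Theorem~\ref{ES} (see \cite{RS,W}). We include a proof of the form that we need.

\begin{lemma} \label{rooted}
If $F$ is the union of trees $F_1$ and $F_2$ that share only the root, then $\tau_F(v)\le\tau_{F_1}(v)+\tau_{F_2}(v)$. Moreover, every rooted tree $F$ satisfies
$$\sum_v(d(v)+1)\tau_F(v)\le e(F)\,n.$$
\end{lemma}

\begin{proof}
Say that a set \emph{supports} $F$ if, together with $v$, it contains a copy of $F$ rooted at $v$. Since $\int_0^1t^i(1-t)^{n-1-i}dt=i!(n-1-i)!/n!$, the number $n!\,\tau_F(v)$ counts the orderings of $V(G)-v$ with a marked initial segment that does not support $F$. Suppose that such a segment supports $F_1$. Write the ordering as $ABC$, where $AB$ is the marked segment and $A$ is the shortest initial segment supporting $F_1$. Then $B$ does not support $F_2$. The map to $BAC$, with $B$ marked, is injective, because $A$ can be recovered by its minimality. This proves the first assertion.

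We prove the second by induction on $e(F)$, the case $e(F)=0$ being trivial. By the first assertion, we may assume that the root is a leaf. Let $F'$ be obtained by deleting the root, and root it at the old root's neighbour. Define $\tau_F^+(v,w)$ and $\tau_F^-(v,w)$ like $\tau_F(v)$, but with $w$ always kept and always discarded, respectively. Their integrands are $\varphi-(1-t)I_w$ and $\varphi+tI_w$, where $\varphi=\varphi_F(v,\cdot)$ and $I_w\ge0$ is the influence of $w$. Russo's formula gives $\sum_wI_w=-\varphi'$. Integrating by parts,
$$\sum_{w\in N(v)}\tau_F^+(v,w)\ge(d(v)+1)\tau_F(v)-1,\qquad \sum_{w\in N(v)}\tau_{F}^-(v,w)\le(d(v)+1)\tau_{F}(v).$$
The same holds for $F'$. For adjacent $v,w$ we have $\tau_F^+(v,w)\le\tau_{F'}^-(w,v)$. Summing over these pairs completes the induction.
\end{proof}

The second lemma uses the regularity method for trees, in which small subtrees are distributed along a fractional matching (see, e.g., \cite{BPS,DPRS,R}). We state its outcome in dual form. Let $N^2(v)$ be the set of vertices that have a common neighbour with $v$.

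\begin{lemma} \label{cover}
Let $c\ll\eta,1/M$. Every $T$-free graph $G$ with at most $MD$ vertices has a spanning subgraph $G'$, with $e(G')\ge e(G)-\eta D^2$, in which the following holds. If $X,Y$ are vertex sets and one of them lies in $N^2(v)$ for some $v$, then there is $I\subseteq Y$ such that $A=N(I)\cap X$ is disjoint from $I$ and
\begin{equation} \label{coverineq}
|A|/p+|Y\setminus(I\cup A)|\le(1+\eta)D.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\eta\le1/10$. We may also assume that $|G|\ge\eta D$, since otherwise we can delete all edges. Choose $c\ll\beta\ll\eps\ll d\ll\eta,1/M$. Szemer\'edi's regularity lemma gives clusters $V_i$ of a common size $m$, whose number is bounded in terms of $\eps$, such that all but $\eta D^2$ edges lie in $\eps$-regular pairs of density at least $d$. Let $G'$ consist of these edges, and call such pairs of clusters adjacent.

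Fix $v,X,Y$. Call $(i,j)$ an \emph{arc} if $G'$ has an edge from $Y\cap V_i$ to $X\cap V_j$. Choose weights $w_{ij}\ge0$ on the arcs with maximum sum $W$, subject to
$$(1-p)\sum_jw_{ij}+p\sum_jw_{ji}\le m\quad\text{for every }i.$$

Case 1: $W\le(1+\eta)D$. By linear programming duality, there is a function $f\ge0$ on $V(G)$, with sum $W$, such that $(1-p)f(y)+pf(z)\ge1$ for every edge $yz$ of $G'$ with $y\in Y$ and $z\in X$. For $0<t<1$, put $I_t=\{y\in Y:f(y)<1-t\}$ and $A_t=N(I_t)\cap X$. On $A_t$ we have $f>1+t(1-p)/p$, so $A_t\cap I_t=\emptyset$.

Average the left side of \eqref{coverineq} over $t$. A vertex $z$ that lies in no $A_t$ contributes at most $f(z)$. If $z$ lies in some $A_t$, and $s$ is the supremum of these $t$, then $z$ contributes at most $s/p+1-s\le f(z)$. So some $t$ satisfies \eqref{coverineq}.
\smallskip

Case 2: $W>(1+\eta)D$. We embed $T$, which is a contradiction. The larger colour class will mostly go to tails of arcs, and the smaller one to heads. Let $J$ be the larger class if $Y\subseteq N^2(v)$, and the smaller class otherwise. Let $v\in V_{i_0}$, and fix a cluster $i_{-1}$ adjacent to $i_0$. For each arc, fix a walk $i_0i_1i_2i_3$ of adjacent clusters, where $i_2$ is the end of the arc intended for $J$ and $i_3$ is its other end.

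There is a set $S$ of at most $8/\beta$ vertices of $T$ such that each component of $T-S$ has at most $\beta D$ vertices and at most two neighbours in $S$, and no vertex of $T-S$ has two neighbours in $S$. Indeed, at most $2/\beta$ vertices cut $T$ into small components. Add the branch vertices of the subtree that they span, and then the vertices with two neighbours in the resulting set. Define
$$h(z)=\min_{s\in S}\bigl(\operatorname{dist}(z,s)-\mathbf 1_{s\notin J}\bigr).$$
Then $h$ is even exactly on $J$ and changes by one along each edge. It is $0$ on $S\cap J$, and it is $-1$ exactly on $S\setminus J$. At most $|S|(1+\Delta^2)\le\beta D$ vertices have $h\le1$. For these vertices, we reserve a set $R_i$ of $\eta m/4$ vertices in each cluster.

Say that a vertex \emph{sees} $i$ if it has at least $d|R_i|/2$ neighbours in $R_i$. All but $\eps m$ vertices of $R_{i_{-1}}$ see $i_0$. All but $2\sqrt\eps m$ vertices of $R_{i_0}$ see $i_{-1}$, and see $i_1$ for a set of arcs of weight at least $(1-\sqrt\eps)W$. Embed $T[S]$ greedily on such vertices, with $S\cap J$ in $R_{i_0}$ and $S\setminus J$ in $R_{i_{-1}}$.

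Each component of $T-S$ now independently picks an arc whose $i_1$ is seen by the images of its neighbours in $S\cap J$, with probability proportional to the weight. A vertex $z$ of the component is assigned to $R_{i_{h(z)}}$ if $h(z)\le1$. Otherwise it is assigned to the unreserved part of $V_{i_2}$ or $V_{i_3}$, according as $h(z)$ is even or odd. The number of vertices assigned to $V_i\setminus R_i$ has expectation at most $km/((1-2\sqrt\eps)W)\le(1-2\eta/3)m$ and variance at most $\beta Dk$. By Chebyshev's inequality, we may assume that it is at most $(1-\eta/2)m$ for all $i$.

Embed the components one at a time. The candidates for $z$ are the unused vertices of its assigned set, restricted to the neighbours of the image of $s$ if $z$ is adjacent to $s\in S$. A component has at most six different candidate sets, each of size at least $d\eta m/10$. Remove from each set the vertices adjacent to less than a $d/2$ fraction of some candidate set in an adjacent cluster. By regularity, each set loses at most $6\eps m$ vertices. Every remaining vertex has more than $\beta D$ neighbours in each relevant remaining set, so the component embeds greedily.
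\end{proof}

\begin{corollary} \label{second}
In Lemma~\ref{cover}, suppose that $\eta\ll\xi\ll\zeta$ and that $G$ has no $(\zeta,\xi)$-hub. Then, in $G'$, each set $N^2(v)$ contains at most $(1+2\zeta)D$ vertices of degree at least $(\frac12-\xi)D$.
\end{corollary}

\begin{proof}
Let $Y$ be the set of these vertices and let $X=V(G)$. If $|Y|>(1+2\zeta)D$, then \eqref{coverineq} forces $I\neq\emptyset$. Hence $(\frac12-\xi)D\le|A|\le p(1+\eta)D$. As $p\le\frac12$, we also get $|I|\ge|Y|+|A|-(1+\eta)D\ge(\frac12+\zeta)D$. So $(A,I)$ is a hub.
\end{proof}

\subsection{Graphs of large order}

If $n$ is much larger than $D$, then the graph in Lemma~\ref{approx} has average degree close to $D$, but Lemma~\ref{cover} does not apply to it. We use Lemma~\ref{rooted} to show that short random walks stay in sets of size $O(D)$, where it does apply.

\begin{lemma} \label{sparse}
Let $c\ll1/M\ll\xi\ll\zeta\ll\lambda\ll1$. Every $T$-free graph $G$ with average degree at least $(1-1/M)D$ has a $\lambda$-block or a $(\zeta,\xi)$-hub.
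\end{lemma}

\begin{proof}
Suppose that there is no hub. Choose $1/M\ll\beta\ll\alpha\ll\eta\ll1/L\ll\xi$, and fix an $\alpha$-split of $T$. Here $o(1)$ denotes a term that tends to zero with $\eta$ when $L,\xi,\zeta$ are fixed. By passing to a subgraph of largest average degree, we may assume that every set $S$ meets at least $(1-\beta)D|S|/2$ edges. In particular, $\delta(G)\ge(1-\beta)D/2$. Let $n=|G|$.
\smallskip

\emph{Step 1: If $|U|\le k$, then the $\eta D$-core of $G-U$ contains all but $2LD$ vertices of $G$.}

Otherwise, the set $S$ of the first $LD$ peeled vertices satisfies $e(S,U)\ge(\frac12-2\eta)D|S|$. Deleting vertices of low degree leaves a non-empty bipartite subgraph with degrees at least $3D$ in $U$ and at least $(1-\xi)D/2$ in $S$. Embed $T$ greedily in it, starting in the smaller class and sending that class to $U$. In each step, embed a vertex of the larger class together with all its children. When this fails, some vertex has a set $B$ of $D$ unused neighbours, each with fewer than $\Delta$ unused neighbours. The set $A$ of used vertices of $U$ has size at most $pk$, so $(A,B)$ is a hub, a contradiction.
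\smallskip

Call $u$ \emph{expanding} if, for every set $Z$ with $|Z|\le5LD$, at least $\eta D$ neighbours of $u$ have at least $\eta D$ neighbours outside $Z$. Let $E$ be the set of expanding vertices.
\smallskip

\emph{Step 2: If $v\in E$, or if $v$ has at least $\eta D$ neighbours in $E$, then $\tau_{T_1}(v)\ge1-2\beta$.}

Let $\ell=\lceil4L/\eta\rceil$. A \emph{group} is a set of $\ell$ vertices that have pairwise disjoint sets of $\eta D$ neighbours. For each $u\in E$, we can greedily fix $\eta D/(2\ell)$ disjoint groups in $N(u)$. Given any set of at most $2LD$ vertices, every group has a member with at least $\eta D/2$ neighbours outside that set.

Suppose that $v$ has $\eta D$ expanding neighbours, and fix that many. Discard each vertex other than $v$ with probability $\beta$. By Chernoff's inequality, with probability at least $1-\beta$, at least $\Delta$ of the fixed neighbours are discarded, and each fixed neighbour has $2\Delta^2$ entirely discarded groups. Suppose that this happens and that the kept vertices contain a copy of $T_1$ rooted at $v$, with vertex set $U$. Map the children of $x$ in $T_2$ to discarded fixed neighbours. By Step 1, we can map the grandchildren to members of discarded groups that have $\eta D/2$ neighbours in the $\eta D$-core of $G-U$. The rest of $T_2$ embeds greedily in this core, a contradiction. Thus $\varphi_{T_1}(v,t)\ge1-\beta$ for $t\le1-\beta$. If $v\in E$, argue in the same way with the children of $x$ mapped to the groups of $v$.
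\smallskip

\emph{Step 3: The degrees of the vertices of $E$ sum to $o(Dn)$.}

Let $d'$ and $\tau'$ refer to $G-E$. If Step 2 does not apply to $v$, then $v\notin E$ and $d(v)\le(1+3\eta)d'(v)$. Also $1=\tau_T(v)\le\tau_{T_1}(v)+\tau'_{T_2}(v)$ by Lemma~\ref{rooted}. Summing over all vertices with weights $d(v)$, and using that lemma again,
$$(1-2\beta)\,2e(G)\le e(T_1)\,n+(1+3\eta)\,e(T_2)\,(n-|E|).$$
Since $2e(G)\ge(1-\beta)Dn$ and $e(T_2)\ge\alpha D$, this gives $|E|\le4\eta n$. Each vertex outside $E$ has fewer than $\eta D$ neighbours of degree above $6LD$, and $2e(G[E])\le D|E|$. So the degree sum over $E$ is at most $6LD|E|+\eta Dn+D|E|$.
\smallskip

Let $u_0,u_1,\ldots$ be a stationary simple random walk on $G$, with transition matrix $P$.
\smallskip

\emph{Step 4: For $2\le j\le5$, there are sets $B_j=B_j(u_0)$ of size at most $M_jD$ such that $\Pr(u_j\notin B_j)=o(1)$, where $M_j$ depends only on $\eta$ and $L$.}

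For $u\notin E$, let $Z_u$ be a set witnessing this. For $u\in E$, let $Z_u=\emptyset$. By Step 3, we have $\Pr(u_{i+2}\notin Z_{u_i})=o(1)$, so we can take $B_2=Z_{u_0}$.

Given $u_0$ and $B_j$, let $\mu$ be the conditional law of $u_{j-1}$. Sample $v_1,\ldots,v_s$ independently from $\mu$, where $s=\lceil3M_j/\eta^2\rceil$. Put $\mu'=\frac1s\sum_iP(v_i,\cdot)$ and $B_{j+1}=\bigcup_iZ_{v_i}$. Then
$$\Pr(u_{j+1}\notin B_{j+1}\mid u_0)\le\Pr(u_j\notin B_j\mid u_0)+\sum_{w\in B_j}|\mu P(w)-\mu'(w)|+\frac1s\sum_i\bigl(1-P^2(v_i,Z_{v_i})\bigr).$$
The mean of $\mu'$ is $\mu P$, and the variances of its entries sum to at most $3/(sD)$. By the Cauchy-Schwarz inequality, the middle term has expectation at most $\eta$. The last term has expectation $\Pr(u_{j+1}\notin Z_{u_{j-1}}\mid u_0)$. Fix samples for which the right side is at most its expectation, and average over $u_0$.
\smallskip

\emph{Step 5: There is a block.}

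For each $u_0$, let $G'$ be given by Lemma~\ref{cover} for $G[B_2\cup\dots\cup B_5]$. Given $u_0$, each step after the first traverses a given ordered edge with probability at most $9/D^2$. So $u_2u_3u_4u_5$ is a walk in $G'$ with probability $1-o(1)$. If $u_4$ has degree less than $(\frac12-\xi)D$ in $G'$, then the next step avoids $G'$ with probability at least $\xi$. Hence, by Corollary~\ref{second}, with probability $1-o(1)$ the vertex $u_4$ lies in a set of size at most $(1+2\zeta)D$ that is determined by $u_0$ and $u_2$.

Let $Y_u$ maximize $P^2(u,Y_u)$ among sets of at most this size. By the Markov property and stationarity, $\Pr(u_2\in Y_{u_0})=1-o(1)$. It follows that $d(u_1)\le(1+3\zeta)D$ with probability $1-o(1)$. Also $\mathbb E[D/d(u_1)]=Dn/(2e(G))\le1+2\beta$. By Markov's inequality, $d(u_1)=(1\pm\sqrt\zeta)D$ with probability $1-O(\sqrt\zeta)$, and the same holds for $u_0$.

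Therefore, for some $u$, the sets $X=N(u)$ and $Y=Y_u$ have size $(1\pm O(\sqrt\zeta))D$ and satisfy $e(X,Y)\ge(1-O(\sqrt\zeta))D^2$. If $|X\cap Y|=aD$, then
$$0\le\df(X\cup Y)\le\bigl((2-a)-(2-a^2)+O(\sqrt\zeta)\bigr)D^2.$$
So $a$ is within $O(\sqrt\zeta)$ of $0$ or $1$, and $(X\setminus Y,Y\setminus X)$ or $(X\cap Y,X\cap Y)$ is a $\lambda$-block.
\end{proof}

\subsection{Graphs of small order}

\begin{proof}[Proof of Lemma~\ref{approx}]
Suppose that $G$ has no block and no hub. Choose $\gamma\ll1/M\ll\xi$. By Lemma~\ref{sparse}, we have $n\le MD$. Apply Lemma~\ref{cover} with $\eta=\gamma$, and work in $G'$ from now on.

We measure sizes and degrees in units of $D$, and edge counts and deficiencies in units of $D^2$. Thus $G'$ has order $\nu=n/D\ge1$, and $\|\nu\|$ is the distance from $\nu$ to the nearest integer. Put
$$\theta=\tfrac12-\xi,\qquad g(s)=\int_0^s\max(1-2t,0)\,dt.$$
Then $\df(G')\le g(\|\nu\|)+3\gamma<0.251$. Restoring a peeled vertex increases the deficiency, so every component $K$ of the $\theta$-core has $\df(K)<0.251$. By Corollary~\ref{second}, $|N_K^2(v)|\le1+2\zeta$ for all $v\in K$.
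\smallskip

\emph{Step 1: Either $K=N_K^2(u)$ for some $u$, or $K$ is bipartite and each side has this form.}

In this step, all degrees and neighbourhoods are taken in $K$. Let $s=|K|$, and let $v$ have the maximum degree $d$. If $d+\theta>s$, then $K=N^2(v)$. So assume that $s-d\ge\theta$. If $s\le1.01$, then $d\le0.52$ and $\df(K)>0.4$. If $1.01<s\le1.4$, then at least $s-1-2\zeta$ vertices lie outside $N^2(v)$, and they have degree at most $s-d$. This gives $\df(K)\ge(s-d)(2-s)-O(\zeta)>0.29$. Hence $s>1.4$, and the average degree of $K$ exceeds $0.82$.

Put $t=\frac12+3\zeta$. The average of $\sum_{w\in N(u)}(d(w)-t)$ over $u$ equals the average of $d(w)(d(w)-t)$ over $w$, which exceeds $0.26$ by convexity. So for some $u$, with $a=|N(u)|$ and $b=|N^2(u)|$, the bipartite graph between disjoint copies of $N(u)$ and $N^2(u)$ has more than $ta+0.26>t(a+b-t)$ edges. In particular, $b>t$. If we could delete vertices of degree at most $t$ until one side has size at most $t$, there would be at most $t(a+b-t)$ edges. Hence there are non-empty sets $S_1\subseteq N(u)$ and $S_0$ such that each vertex of either has more than $t$ neighbours in the other.

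On any walk $u=w_0,w_1,\ldots$, the vertex $w_j$ has a neighbour in $S_{j+1}$, with indices modulo $2$. This is clear for $j=0$. If $z$ is such a neighbour of $w_j$, then $N(z)\cap S_j$ and $N(w_{j+1})$ are subsets of $N^2(w_j)$ with total size more than $1+2\zeta$. So they intersect, which proves the claim for $j+1$.

Thus every even walk from $u$ ends in $N^2(u)$. This settles the non-bipartite case. If $K$ is bipartite, then the side of $u$ is $N^2(u)$ and has size less than $t+\theta$. So the other side is $N^2(u')$ for any $u'\in S_1$.
\smallskip

If $\df(K)<\lambda/10$, then these size bounds and the minimum degree show that $(K,K)$, or the pair of sides of $K$, is a $\lambda$-block. So $\df(K)\ge\lambda/10$, and there are at most $3/\lambda$ components.
\smallskip

\emph{Step 2: Bounding the edges that leave $K$.}

We define a set $K^*\subseteq K$, a set $E_K$ of peeled vertices and numbers $a_K,y_K$, such that $|E_K|+a_K\le y_K$ and each vertex outside $K^*\cup E_K$ has at most $a_K$ neighbours in $K$.

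If $K$ is not bipartite, apply \eqref{coverineq} to $X=K$ and $Y=N(K)\supseteq K$. It gives $|A|+|Y\setminus I|\le1+\gamma$ and $|A|\le\frac12+\gamma$. Put $K^*=K\setminus I$, $E_K=Y\setminus(K\cup I)$, $a_K=|A|$ and $y_K=1+\gamma-|K^*|$. If $K^*\ne K$, then $|K^*|\ge a_K\ge\theta$. In either case $y_K\le\frac12+2\xi$, so
\begin{equation} \label{nonbip}
\df(K^*)\ge y_K(1-y_K)-O(\gamma)\ge g(y_K)-O(\xi^2).
\end{equation}

If $K$ has sides $K_1,K_2$, apply \eqref{coverineq} to $X=K_1$ and $Y=N(K_1)\supseteq K_2$. It gives $2|A|+|Y\setminus I|\le1+\gamma$. If $I$ met $K_2$, then $|A|\ge\theta$, so all but $3\xi$ of $K_2$ would have degree at most $\frac12+\gamma$ in $K$. Then $\df(K)\ge|K_1|-O(\xi)>0.4$, which is false. Hence $|A|+|Y\setminus(K_2\cup I)|\le y_2$, where $y_i=1+\gamma-|K_i|$. Do the same with the sides exchanged. Let $E_K$ be the union of the two sets of the form $Y\setminus(K\cup I)$, and let $a_K$ be the sum of the two values of $|A|$. Put $K^*=K$ and $y_K=y_1+y_2\le1+4\xi$. Then
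\begin{equation} \label{bip}
\df(K^*)\ge y_K-2y_1y_2-O(\gamma)\ge g(y_K)+\tfrac12\min(y_K,\tfrac12)^2-O(\gamma).
\end{equation}

\emph{Step 3: Adding up the deficiency.}

Put $y=\sum_Ky_K$ and $E=\bigcup_KE_K$. Build $G'$ by starting from $\bigcup K^*$, adding the rest of the core, and then adding the peeled vertices in reverse order. Call an added vertex \emph{ordinary} if it is not in $E$, and let $m$ be the total size of the ordinary vertices.

An ordinary vertex at position $t\in[0,m]$ among them has at most $\min(y+t,\frac12+\gamma)$ earlier neighbours. A peeled vertex has at most $\theta$. Let $m'$ be the total size of the peeled vertices that lie in $E$ or have $y+t\ge\frac12$. Then
$$\df(G')\ge\sum_K\df(K^*)+g(y+m)-g(y)+2\xi m'-O(M\gamma),$$
and so
$$\sum_K\bigl(\df(K^*)-g(y_K)\bigr)+\Bigl(\sum_Kg(y_K)-g(y)\Bigr)+\bigl(g(y+m)-g(\|\nu\|)\bigr)+2\xi m'\le O(M\gamma).$$
The function $g$ is concave and non-decreasing. Also $\|\nu\|\le\bigl|m+|E|-y\bigr|+O(\gamma/\lambda)$ and $|E|\le y$. Hence every term on the left is at least $-O(\xi^2/\lambda)$, and therefore each is $O(\xi^2/\lambda)$. In particular, $|E|\le m'=o(1)$, where $o(1)$ now tends to zero with $\xi$.

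Each $y_K$ is at least $\lambda/20$. If $K^*=K$, this follows from $\lambda/10\le\df(K)\le g(y_K)+o(1)$, and otherwise from $y_K\ge a_K\ge\theta$. So \eqref{bip} and the first term exclude bipartite components, and the second term excludes two or more components. If the core is empty, then $m'\ge0.49$, which is false.

Thus there is one component, of size at most $1+2\zeta$, and $\nu=1-y+m+o(1)$. The third term gives $g(\nu-1+2y)\le g(\nu-1)+o(1)$, which forces $\nu\ge\frac32-o(1)$. Hence the peeled vertices have size at least $0.49$, and $y+m\ge\frac12+2y-o(1)$. They come last, so $m'\ge\min(0.49,2y)-o(1)$, a contradiction.
\end{proof}

\section{Proof of Lemmas~\ref{block} and~\ref{hub}} \label{sec:exact}

Blocks and hubs both contain a set that is slightly too small for the part of $T$ it should receive. If many edges leave the structure, we use them to make up the difference. Graphs containing an almost complete $K_D$ or $K_{D,D}$ were analysed at the Erd\H{o}s-S\'os density in \cite{BPS,RSt}, and the idea of moving branches of $T$ into a core outside the structure appears in \cite{RSt}. Here we have up to $D^2/8$ fewer edges to work with.

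\subsection{Embedding into frames}

Let $c\ll\eps\ll\alpha\ll\eta\ll\rho\ll\omega\le1/100$, and fix an $\alpha$-split of $T$. At least half of the vertices of $T_2-x$ have degree at most two. Let $J^*$ be a colour class of $T$ containing at least $\alpha D/4$ of them.

\begin{definition}
A \emph{frame} $(X,X_0,Y,J)$ consists of sets $X_0\subseteq X$ and $Y$ in $G$ and a set $J\subseteq V(T)$ with the following properties.
\begin{enumerate}
\item The sets $X_0,Y,J$ have size at least $0.49D$. Also $|X|\le2D$, $|X\setminus X_0|\le\eps D$ and $|J|\le|X|+\eps D$.
\item Each vertex of $X_0$ has at most $\eps|Y|$ non-neighbours in $Y$. Each vertex of $Y$ has at most $\eps D$ non-neighbours in $X_0$. Each vertex of $X$ has at least $\eta|Y|$ neighbours in $Y$.
\item Either $J=V(T)$ and $Y=X_0$, or else $J$ is a colour class, $X\cap Y=\emptyset$ and $|Y|\ge k-|J|+\omega D$.
\end{enumerate}
Its \emph{shortfall} is $|J|-|X|$. The \emph{home} of a vertex of $T$ is $X_0$ if it lies in $J$, and $Y$ otherwise.
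\end{definition}

\begin{lemma} \label{complete}
Given a frame, let $F$ be a subtree of $T$ with at most $3\alpha D$ vertices, in which only one vertex $x'$ has neighbours outside $F$. Suppose that $F$ is embedded so that at least $|J\setminus V(F)|$ vertices of $X$ are unused, and the image of $x'$ has at least $\eta D/3$ neighbours in the home of the neighbours of $x'$. Then $T\subseteq G$. In particular, frames in $T$-free graphs have positive shortfall.
\end{lemma}

\begin{proof}
Root $T$ at $x'$, and embed the remaining children of $x'$ in their home. The set $J$ contains a colour class of size at least $0.49D$. Its degree sum is $D$, so at least $D/5$ of its vertices have degree at most two. Choose a set $I$ of $D/100$ of these that are neither embedded nor adjacent to an embedded vertex. Let $R$ be the set of the other unembedded vertices. In each home $H$, the number of unused vertices exceeds the number needed for $R$ by at least $\omega|H|/6$.

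Order the unused vertices of each home uniformly at random. Use the first ones to define an injection $\pi$ of $R$ into the homes, and call the last $\omega|H|/12$ \emph{spare}. Go through $R$ from the root downwards. Map $z$ to $\pi(z)$, unless its parent is outside $I$ and has an image not adjacent to $\pi(z)$. In that case, call $z$ \emph{moved} and map it to an unused spare neighbour of that image. Abort if the degrees of the moved vertices sum to more than $\sqrt\eps D$. Until then, a suitable spare vertex always exists. Given the spare sets and the past, $z$ is moved with probability at most $36\eps/\omega$. By Markov's inequality, we abort with probability less than $1/2$.

For $w\in X$, let $N_w$ count the $z\in I$ with $\pi(N_T(z))\subseteq N(w)$. Then $\mathbb EN_w\ge\eta^2|I|/5$, and $\mathbb EN_w\ge0.9|I|$ if $w\in X_0$. Exchanging two possible values of $\pi(z)$ affects at most one later vertex, and any given one with probability $O(1/(\omega D))$. So revealing $\pi(z)$ changes the conditional expectation of $N_w$ by $O(d_T(z)+1/\omega)$. Since $\sum_zd_T(z)^2\le2\Delta D$, Azuma's inequality shows that, with probability more than $1/2$, we have $N_w\ge\mathbb EN_w-\eps D$ for all $w\in X$.

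Fix an outcome where this holds and we do not abort. Choose a set $W$ of $|I|$ unused vertices of $X$. Join $z\in I$ to $w\in W$ if $w$ is adjacent to the images of all neighbours of $z$. Each $w\in W$ has degree at least $\eta^2|I|/6$, so we can greedily match the at most $\eps D$ vertices of $W\setminus X_0$. After that, all remaining degrees exceed $|I|/2$, and Hall's theorem completes the embedding.
\end{proof}

\begin{lemma} \label{absorb}
Let $G$ be $T$-free and $1\le y\le2\eps D$. Consider a frame with $J^*\subseteq J$ and shortfall at most $y$. Let $H\subseteq G$ be bipartite, with parts $B$ and $O$ and maximum degree at most $3\rho|Y|$. Suppose that $|B|\le2|Y|$, that each vertex of $B$ has at least $0.99|X_0|$ neighbours in $X_0$, that $O\cap X=\emptyset$, and that $B\cap X=\emptyset$ unless $J=V(T)$. Then $e(H)<y|Y|/100$ in each of the following situations.
\begin{enumerate}
\item[(a)] $|O|\le3\rho|Y|$.
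\item[(b)] $G[O]$ has minimum degree at least $4\alpha D$.
\item[(c)] $|O|\le2|Y|$, each vertex of $O$ has at least $0.99|X_0|$ neighbours in $X_0$, and $X,X_0,Y$ form a frame of shortfall at most $y$ with each of the two colour classes.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $e(H)\ge y|Y|/100$. We embed $T_2$ from the root downwards, using at most $|J\cap V(T_2)|-y$ vertices of $X$. Lemma~\ref{complete} then gives a contradiction.

Call a vertex \emph{plain} if its degree in $H$ is at most $20e(H)/|Y|$. At least $90\%$ of $Y$ is plain, and so is at least $90\%$ of $X_0$. Call $w\in X_0$ \emph{typical} if at least half of the edges of $H$ have their $B$-end in $N(w)$. By averaging, at least $98\%$ of $X_0$ is typical. Unless we say otherwise, a vertex of $J^*$ is mapped to a plain typical vertex of $X_0$, and any other vertex is mapped to a plain vertex of $Y$. The degree conditions allow us to do this greedily.

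The special moves below use at most $6y$ vertices. So the used vertices meet at most $60\alpha De(H)/|Y|+18\rho y|Y|\le e(H)/4$ edges of $H$. Hence, at any time and for any typical $w$, at least $y|Y|/400$ edges of $H$ have both ends unused and their $B$-end in $N(w)$. These edges contain a non-empty graph $H_w$ with degrees at least $y/1600$ in $B$ and at least $y|Y|/(800|O|)$ in $O$.

Put $m=\lceil y/3200\rceil$. Choose $\alpha D/9$ vertices of $J^*\cap V(T_2)$ of degree at most two, whose depths are at least two and congruent modulo $4$. Call them \emph{slots}. If the parents of slots have $s_1,s_2,\ldots$ slot children, then
\begin{equation} \label{slots}
\sum_i\min(s_i,m)\ge\min(1,m/\Delta)\,\alpha D/9\ge y.
\end{equation}

Case 1: (a) holds, or (c) holds and $y\ge6400$. Then the degrees of $H_w$ in $O$ are at least $m+1$. Suppose that we reach a vertex with $s$ slot children. Its own parent is at a typical vertex $w$. In $H_w$, there are $u\in B$ and $m$ paths $uo_ju_j$ that are disjoint apart from $u$. Map the vertex to $u$, map $\min(s,m)$ of its slot children to vertices $o_j$, and map their children, if any, to the corresponding $u_j$. Stop making such moves once at least $y$ slots are in $O$. By \eqref{slots}, this does happen.
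\smallskip

Case 2: (b) holds. Proceed in the same way, using only edges $uo_j$. When a slot is mapped to $O$, postpone all its descendants. Stop making special moves once at least $y$ slots have been mapped to $O$ or postponed. At the end, embed the postponed vertices greedily in $G[O]$.
\smallskip

Case 3: (c) holds and $y<6400$. We do not use slots here, so either colour class can play the role of $J=J^*$. If at least $2y$ vertices of $T_2-x$ have a leaf child, then $y$ of them lie in one class. Let $J$ be the other class. Map each of these $y$ vertices, with one of its leaves, to the $B$-end and the $O$-end of an edge of the current graph $H_w$.

Otherwise, the non-leaves of $T_2$ number at least $\alpha D/2$ and lie on at most $2y$ paths from $x$. At most $4y$ of them have more than one child. So $T_2$ has a downward path of length $6y$ that starts in $J$ and whose vertices each have exactly one child. Embed it by repeating $y$ times the pattern $w,u,o,w',u',o',w''$. Here $w,w',w''$ are plain and typical, $uo\in H_w$ and $u'o'\in H_{w'}$. Each repetition uses two new vertices of $X$ instead of three.
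\end{proof}

\subsection{Blocks}

\begin{proof}[Proof of Lemma~\ref{block}]
Take $\omega=1/100$ and $\eps=\lambda^{1/3}$, and suppose that $G_0$ has a $\lambda$-block. Deleting a few vertices gives sets $U_1,U_2$ of size $(1\pm\eps/10)D$, such that each vertex of either has at most $\eps D/2$ non-neighbours in the other. They are equal (the \emph{clique case}) or disjoint (the \emph{bipartite case}). Let $Q_i\supseteq U_i$ consist of all vertices of $G$ with at least $\eta|U_{3-i}|$ neighbours in $U_{3-i}$. Put $Q=Q_1\cup Q_2$ and $y_i=D-|Q_i|$.

In the clique case, put $J=V(T)$ and $y=y_1$. If $|Q|\ge k$, then a subset of $Q$ gives a frame with no shortfall. So $y\ge0$, and $(Q,U_1,U_1,J)$ is a frame of shortfall $y+1$. Some edge leaves $Q$, since $G$ is connected and $n>D$. We can use it for a leaf of $T$, so Lemma~\ref{complete} gives $y\ge1$.

In the bipartite case, let $J$ be the larger colour class. As greedy embedding fails, $|J|>(1-\eps)D$, and so $J=J^*$. If some $v$ lay in $Q_1\cap Q_2$, we could map $x$ to $v$, embed the rest of $T_2$ with $J$ in $U_2$, and apply Lemma~\ref{complete} to $(U_1,U_1,U_2,J)$. So $Q_1\cap Q_2=\emptyset$. As before, $|Q_i|<|J|$, and $(Q_i,U_i,U_{3-i},J)$ is a frame of shortfall at most $y_i$. Moreover, $y_i\ge pk\ge D/\Delta$. Put $y=y_1+y_2$.

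In both cases, $|Q|\equiv-y\pmod D$ and $y\le\eps D/5$. Let $C$ be the vertex set of the $4\alpha D$-core of $G-Q$, and let $Z$ be the set of peeled vertices.

Suppose that $v\in Q$ has $g\ge1$ neighbours in $C$ or, in the bipartite case, $g$ neighbours in its own set $Q_i$. Map $x$ to $v$, and use the frame in which $v\in X$ exactly when $x\in J$. The $g$ largest branches of $T_2$ at $x$ (or all branches, if there are fewer) have $b\ge\min(1,g/\Delta)\alpha D$ vertices. Start them at these neighbours, and continue greedily in $C$ or in $U_1\cup U_2$, respectively. No vertex of $J$ in these branches lands in $X$. This reduces the shortfall by $b$ in the clique case, and by at least $b-2pk\ge b-y$ in the bipartite case. Lemma~\ref{complete} therefore gives $b\le2y$, and so $g\le2y\Delta/(\alpha D)$.

As $g\le g^2$, there are at most $2D(2y\Delta/(\alpha D))^2\le\eta y^2$ edges of each of these two kinds. We also obtain that
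\begin{equation} \label{ylarge}
2D\le\eta y^2\quad\text{in the bipartite case, and whenever }e(Q,C)>0.
\end{equation}
Let $\bar e$ be the number of missing edges inside $Q$ in the clique case, and between $Q_1$ and $Q_2$ in the bipartite case. Since $\df(K_{D-y_1,D-y_2})\ge Dy-2y_1y_2-2D$, we have
$$\df(Q)\ge y(D-y)+2\bar e+\sigma,$$
where $\sigma=0$ in the clique case and $\sigma=y^2/4$ in the bipartite case.

Each vertex of $Z$ has at most $3\eta D$ neighbours in $Q$. If $|Z|>\rho D$, it follows that
\begin{equation} \label{bigZ}
\df(G)\ge y(D-y)+\df(C)+(1-8\eta)D|Z|.
\end{equation}
If $|Z|\le\rho D$, put $z=\min(|Z|,y)$. We claim that $e(Q,Z)\le zD/20+\bar e$. This is clear if $z=|Z|$. Otherwise, let $B_i$ be the set of vertices of $Q_i$ adjacent to at least $99\%$ of $U_{3-i}$. Lemma~\ref{absorb}(a), with $2y$ in place of $y$, gives $e(B_1\cup B_2,Z)\le yD/20$. There are at most $400\bar e/D$ other vertices in $Q$, and they send at most $\bar e$ edges to $Z$. This proves the claim. Let $W$ be $C\cup Z$ without the first $z$ peeled vertices. Then
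\begin{equation} \label{smallZ}
\df(G)\ge y(D-y)+\sigma+\df(W)+zD/2-2\eta y^2.
\end{equation}

In the clique case, the derivation of \eqref{bigZ} and \eqref{smallZ} applies equally to $G_0$ and $Q\cap V(G_0)$, with a value of $y$ that is at least as large. Either inequality gives $\df(G_0)\ge yD/2$. Hence, in the clique case,
\begin{equation} \label{defC}
\df(C)\ge yD/2\quad\text{if }C\ne\emptyset.
\end{equation}
For $|C|\ge D/2$ this follows from the choice of $G_0$, and for $4\alpha D\le|C|<D/2$ it follows from $\df(C)\ge|C|(D-|C|)$.

We now use that $G$ is critical. If $|Z|>\rho D$, then $\psi(|Z|)\le(1-\rho)D|Z|$. So \eqref{bigZ} and \eqref{subadd} give $\df(G)\ge\psi(n)+\rho^2D^2/2$, which is false. Thus \eqref{smallZ} holds. Put $w=|W|$, so that $n\equiv w-(y-z)\pmod D$. By \eqref{subadd},
$$\df(G)-\psi(n)\ge\sigma+\frac{zD}{2}+\bigl(\df(W)-\psi(w)\bigr)+2(y-z)\|w\|-2\eta y^2.$$
The first four terms on the right are non-negative, and one of them is at least $y^2/4$. This is clear in the bipartite case and when $z\ge y/2$. Otherwise $z=|Z|$, so $W=C$, and $C\neq\emptyset$ because $n>D$. Then the third term works if $\|w\|\le y/4$, by \eqref{defC}, and the fourth works if not.

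Thus $\df(G)\ge\psi(n)+y^2/5$. By criticality, $\delta(G)>D/2$ and $y^2/5\le2D$. The minimum degree forces $Z=\emptyset$, so in the clique case $e(Q,C)>0$. This contradicts \eqref{ylarge}.
\end{proof}

\subsection{Hubs}

Call $(X,X_0,Y)$ a \emph{balanced frame} if it forms a frame with each colour class of $T$. For a balanced frame in a $T$-free graph, put $y=D-2|X|$. Lemma~\ref{complete} gives $|X|<pk$. Hence $1\le y\le2\eps D$, and both shortfalls are at most $y$.

Let $C$ be the vertex set of the $4\alpha D$-core of $G-X$, and let $Z$ be the set of peeled vertices. Let $\bar e$ count the missing edges between $X$ and $Z$, and let $e^*$ count the edges of $G-X$ that meet $Z$.

\begin{lemma} \label{balanced}
For a balanced frame in a critical graph $G$, at most $6\eta y$ vertices of $C$ have $D/5$ or more neighbours in $X$. Moreover, $\bar e\le5\alpha D|Z|$ and
\begin{equation} \label{hubcount}
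\df(G)\ge\frac{D^2-y^2}{4}-3\eta yD+(y-1)|Z|+2\bar e-2e^*.
\end{equation}
If $y=1$, then $e(X,C)=0$ and the term $3\eta yD$ can be omitted.
\end{lemma}

\begin{proof}
Put $J=J^*$, $m=\lceil\alpha y\rceil$, $g=\min(m,\Delta)$ and $h=\min(\lceil m/\Delta\rceil,\Delta)$. By a \emph{star}, we mean one with its centre in $X$ and $g$ leaves in $C$. Suppose that there are $h$ disjoint stars whose centres have a common neighbour $v\in Y$ outside the stars.

If $x\in J$, map $x$ to a centre, and send into $C$ the (at most) $g$ branches of $T_2$ at $x$ that have the most vertices of $J$. If $x\notin J$, map $x$ to $v$, and map to centres the (at most) $h$ children of $x$ in $T_2$ that have the most descendants in $J$. Then do the same below each of these children. Embed the rest of $T_2$ greedily in the homes. Since $gh\ge\min(m,\Delta^2)$, at least $(gh/\Delta^2)(\alpha D/4-\Delta)\ge y$ vertices of $J$ land in $C$. This contradicts Lemma~\ref{complete}.

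If $m\le\Delta$, then $h=1$, so there is no star, and we put $U=\emptyset$. In particular, $e(X,C)=0$ when $y=1$. If $m>\Delta$, then $\lceil2h/\eta\rceil$ disjoint stars would have at most $12m/\eta\le\eta y$ vertices. By averaging, $h$ of their centres would have a common neighbour as above. So the vertex set $U$ of a maximal family of disjoint stars has size at most $\eta y$.

In either case, each vertex of $X\setminus U$ has at most $\alpha y$ neighbours in $C\setminus U$. Hence $e(X\setminus U,C)\le\eta yD$, which gives the first assertion. Applying Theorem~\ref{ES} to $G[C\cup U]$, we get
$$\df(X\cup C)\ge|X|(D-|X|)-D|U|-2e(X\setminus U,C).$$
Adding $Z$ gives \eqref{hubcount} and its sharper form for $y=1$. Finally, $e^*\le4\alpha D|Z|$, $|Z|\ge|Y|-6\eta y\ge D/2$ and $\df(G)\le D^2/4+2D$. So \eqref{hubcount} implies $\bar e\le5\alpha D|Z|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hub}]
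Take $\omega=\zeta/2$ and a second set of constants $\xi\ll\eps'\ll\alpha'\ll\eta'\ll\rho'\ll\eps$. Let $(A,B_0)$ be the hub, and let $A_0$ be the set of vertices of $A$ with at most $\eps'|B_0|$ non-neighbours in $B_0$. Then $(A_0,A_0,B_0)$ is a balanced frame for the primed constants. We first enlarge it.

Let $Y_1$ consist of those peeled vertices of this frame that have at most $\eps^3D$ non-neighbours in $A_0$. By Lemma~\ref{balanced}, $Y_1$ contains all but a $5\alpha'/\eps^3$ fraction of the peeled vertices. Together with the first assertion of that lemma, this shows that $|Y_1|\ge(\frac12+0.9\zeta)D$ and that
\begin{equation} \label{most}
\text{at most $\eps|Y_1|$ vertices outside $A_0\cup Y_1$ have $D/5$ or more neighbours in $A_0$.}
\end{equation}
Let $X_0$ be the set of vertices of $A_0$ with at most $\eps|Y_1|/2$ non-neighbours in $Y_1$, so that $|A_0\setminus X_0|\le2\eps^2D$. Let $X$ be the set of all vertices with at least $2\eta|Y_1|$ neighbours in $Y_1$, and put $Y=Y_1\setminus X$. If $|X|\ge k/2$, then a subset of $X$ of size $\lceil k/2\rceil$ gives a frame with no shortfall. So $|X|<k/2$, and $(X,X_0,Y)$ is a balanced frame. From now on, $y,C,Z,\bar e,e^*$ refer to this frame.

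Let $B$ be the set of vertices of $Z$ with at least $0.99|X_0|$ neighbours in $X_0$. By Lemma~\ref{balanced}, we have $|B|\ge|Y|-6\eta y$ and $|Z\setminus B|\le250\bar e/D\le1250\alpha|Z|$. Together with \eqref{most}, this gives $|Z\setminus Y|\le\eta|Y|$.

Let $H$ consist of the edges of $G-X$ that meet $B$. A vertex outside $X$ has at most $4\eta|Y|$ neighbours in $Z$, and a vertex of $Z$ has at most $4\alpha D$ neighbours in $C$. So $H$ has maximum degree at most $\rho|Y|$. Apply Lemma~\ref{absorb}(a) to the edges from $B$ to $Z\setminus B$, part (b) to the edges from $B$ to $C$, and part (c) to a largest bipartite subgraph of $G[B]$. We obtain
\begin{equation} \label{fewH}
e(H)<y|Y|/25.
\end{equation}
If $\delta(G)>D/2$, then each vertex of $B$ has degree more than $y/2$ in $H$, contrary to \eqref{fewH}. So $\df(G)\le\psi(n)\le\lfloor D^2/4\rfloor$. Also
$$e^*\le e(H)+4\alpha D|Z\setminus B|\le e(H)+\bar e/2.$$
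If $y\ge2$, then \eqref{hubcount} gives $2e(H)\ge y|Z|/2-y^2/4-3\eta yD\ge y|Y|/3$, again contrary to \eqref{fewH}.

So $y=1$, $|X|=k/2-1$, and both shortfalls equal one. If $H$ had an edge, we could map the neighbour of a leaf of $T$ to an end in $B$, and the leaf to the other end. Lemma~\ref{complete}, with $J$ the class of the leaf, would then embed $T$. So $H$ has no edges. The sharper form of \eqref{hubcount} now gives $\bar e=0$, and hence $e^*=0$. Since $e(X,C)=0$ and $G$ is connected, $C$ is empty. Thus $X$ is a vertex cover.
\end{proof}

\section{Proof of Corollary~\ref{vertex} and Theorem~\ref{edge}} \label{sec:cliques}

We follow the convexity scheme used for paths and cycles in \cite{CC}. Theorem~\ref{ES} implies that an $n$-vertex graph omitting a tree with $D'$ edges has at most $\frac{n}{D'}\binom{D'}{j}$ cliques of size $j$. This was observed in \cite{GMP}; it follows by induction on $j$, since each neighbourhood omits the tree minus a leaf. Hence the number $k_t(v)$ of $t$-cliques at a vertex $v$ of a $T$-free graph satisfies
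$$k_t(v)\le\min\left\{\binom{d(v)}{t-1},\ \frac{d(v)}{D-1}\binom{D-1}{t-1}\right\}.$$
For $0\le a\le D-2$, let $L_a$ be the increasing linear function that agrees with $\binom{d}{t-1}$ at $d=a$ and at $d=D-1$. By convexity,
\begin{equation} \label{chord}
k_t(v)\le L_a(d(v))\quad\text{whenever }d(v)\ge a.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{vertex}]
If some vertex has degree less than $r$, delete it and use induction. Otherwise, sum \eqref{chord} with $a=\max(r-1,0)$. By Theorem~\ref{main}, the degree sum is at most $qD(D-1)+r(r-1)$. Therefore
$$t\,k_t(G)\le qD\,L_a(D-1)+r\,L_a(r-1)=t\left(q\binom Dt+\binom rt\right).$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{edge}]
Let $\Phi(m)$ be the claimed bound, and let $G$ be a counter-example with fewest edges and no isolated vertices. By \cite{CC}, $\Phi(m)$ is the maximum of $k_t$ over $P_k$-free graphs with $m$ edges. In particular, $\Phi$ is superadditive. So $G$ is connected and has $n>D$ vertices. For $b<r$, convexity gives $\Phi(m)-\Phi(m-b)\ge\binom{b}{t-1}$ (see the proof of Lemma~3.3 in \cite{CC}), so $\delta(G)\ge r$. By Corollary~\ref{vertex}, $n=qD+r+1+j$ for some $j\ge0$. Since $2m\ge rn$, we have $r\le D-2$.

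Let $\sigma$ be the slope of $L_r$. We have $2m=qD(D-1)+(r+1)r-2(r-s)$, so summing \eqref{chord} gives
$$t\,k_t(G)\le t\,\Phi(m)+t\Gamma-2(r-s)\sigma+jL_r(0),$$
where
$$\Gamma=\binom r{t-1}-\binom s{t-1}\le(r-s)\binom{r-1}{t-2}.$$
The slope $\sigma$ is the average of $\binom{i}{t-2}$ over $r\le i\le D-2$. Hence
$$\sigma\ge\binom{r-1}{t-2}+\frac{D-r}{2}\binom{r-1}{t-3}.$$

Case 1: $j\ge1$. We have $2(r-s)\sigma\ge2\Gamma$ and $-L_r(0)=r\sigma-\binom r{t-1}\ge(t-2)\Gamma$. So $k_t(G)\le\Phi(m)$, a contradiction.
\smallskip

Case 2: $j=0$ and $r\le D/2$. Then $\sigma\ge\frac t2\binom{r-1}{t-2}$, and again $k_t(G)\le\Phi(m)$.
\smallskip

Case 3: $j=0$ and $r>D/2$. Then $\delta(G)>D/2$ and $\df(G)=\psi(n)+2(r-s)$. By Theorem~\ref{main}, $G$ is critical. The vertex cover given by Corollary~\ref{crit} contradicts the minimum degree.
\end{proof}

\section{Concluding remarks} \label{sec:end}

The constant $c$ in Theorem~\ref{main} comes from the regularity lemma and is very small. The remark after the theorem shows that it cannot exceed $1$, and it would be interesting to find its best value for large $k$. The trees in that remark have a colour class of size about $\sqrt k$. We do not know whether the formula holds for all trees with maximum degree $o(k)$ whose colour classes are both much larger than $\sqrt k$.

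Complete bipartite graphs contain no triangles, so that obstruction does not affect Corollary~\ref{vertex} or Theorem~\ref{edge}. We expect both to hold for every tree, as suggested in \cite{AS,CC0}. Our proofs rely on the exact edge bound and therefore do not give this.

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and C. Shikhelman, Many $T$ copies in $H$-free graphs, \emph{J. Combin. Theory Ser. B} 121 (2016), 146--172.

\bibitem{BPS} G. Besomi, M. Pavez-Sign\'e and M. Stein, On the Erd\H{o}s-S\'os conjecture for trees with bounded degree, arXiv:1906.10219.

\bibitem{CC0} D. Chakraborti and D. Q. Chen, Many cliques with few edges and bounded maximum degree, \emph{J. Combin. Theory Ser. B} 151 (2021), 1--20.

\bibitem{CC} D. Chakraborti and D. Q. Chen, Exact results on generalized Erd\H{o}s-Gallai problems, \emph{European J. Combin.} 120 (2024).

\bibitem{C} Z. Chase, The maximum number of triangles in a graph of given maximum degree, \emph{Adv. Comb.} (2020), Paper 10.

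\bibitem{DPRS} A. Davoodi, D. Piguet, H. \v{R}ada and N. Sanhueza-Matamala, The asymptotic version of the Erd\H{o}s-S\'os conjecture and beyond, arXiv:2603.17755.

\bibitem{EG} P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

\bibitem{FS} R. J. Faudree and R. H. Schelp, Path Ramsey numbers in multicolorings, \emph{J. Combin. Theory Ser. B} 19 (1975), 150--160.

\bibitem{GMP} D. Gerbner, A. Methuku and C. Palmer, General lemmas for Berge-Tur\'an hypergraph problems, \emph{European J. Combin.} 86 (2020).

\bibitem{HL} P. Hu and T. Lan, On the Tur\'an number of double stars, arXiv:2604.15806.

\bibitem{Ko} G. N. Kopylov, Maximal paths and cycles in a graph, \emph{Dokl. Akad. Nauk SSSR} 234 (1977), 19--21.

\bibitem{M} J. W. Moon, On the maximum degree in a random tree, \emph{Michigan Math. J.} 15 (1968), 429--432.

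\bibitem{P1} A. Pokrovskiy, Hyperstability in the Erd\H{o}s-S\'os conjecture, arXiv:2409.15191.

\bibitem{P2} A. Pokrovskiy, Notes on embedding trees in graphs with $O(|T|)$-sized covers, arXiv:2409.15189.

\bibitem{RSt} B. Reed and M. Stein, The extremal cases of the Erd\H{o}s-S\'os conjecture, arXiv:2609.05411.

\bibitem{RS} O. Riordan and A. Scott, A short proof of the Erd\H{o}s-S\'os conjecture, arXiv:2609.15893.

\bibitem{R} V. Rozho\v{n}, A local approach to the Erd\H{o}s-S\'os conjecture, arXiv:1804.06791.

\bibitem{SW} Z.-H. Sun and L.-L. Wang, Tur\'an's problem for trees, arXiv:1410.7213.

\bibitem{W} D. R. Wood, The Erd\H{o}s-S\'os theorem, arXiv:2609.17877.

\bibitem{ZP} X. Zhao and Y. Peng, Exact clique counts in graphs with a forbidden tree, arXiv:2608.25746.

\end{thebibliography}

\end{document}
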